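\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\Eff{\mathrm{Eff}}
\newcommand\Nef{\mathrm{Nef}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}


\title[Mori dream surfaces of general type with $p_g=0$]{A short proof of the Keum--Lee theorem on \\ Mori dream surfaces of general type with $p_g=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keum and Lee showed that eight classes of minimal surfaces of general type with $p_g=0$ are Mori dream spaces, and found their effective cones and negative curves. We give a short and elementary proof. The main new step treats the two product-quotient families together, by means of a finite map to a toric surface or to its quotient by inversion. One application of B\'ezout's theorem handles all six families of Burniat surfaces.
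\end{abstract}
\maketitle

\section{Introduction}

Mori dream spaces were introduced by Hu and Keel \cite{HK}, who characterized them by the finite generation of the Cox ring. For a smooth surface with $q=0$ the condition is that finitely many semiample classes generate the nef cone. On a surface of general type this can be hard to test, and it can fail even for minimal surfaces with $p_g=0$ (see \cite{CCCK,FPP}). The basic list of such surfaces for which it holds is due to Keum and Lee.

\begin{theorem}[\cite{KL}]\label{Main}
Let $X$ be a minimal surface of general type with $p_g=0$ in one of the classes \textup{(1)--(8)} of the table below. Then $X$ is a Mori dream surface. Its effective cone is generated by an ample class in case \textup{(1)}, by the fibers of the two natural fibrations in case \textup{(2)}, and by the negative curves in cases \textup{(3)--(8)}.
\end{theorem}

The generators are identified in the course of the proof. Call $(\Gamma^2,p_a(\Gamma))$ the \emph{type} of a curve $\Gamma$.

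\begin{theorem}[\cite{KL}]\label{Negative}
The last column of the table gives the number of negative curves of each type on $X$.
\end{theorem}

\begin{center}
\small
\begin{tabular}{|c|l|c|l|}\hline
 & Surfaces & $K^2$ & Negative curves \\ \hline
(1) & fake projective planes & 9 & none \\
(2) & isogenous to a higher product, unmixed & 8 & none \\
(3) & Inoue & 7 & $2(-1,1),\ (-1,2)$ \\
(4) & Chen & 7 & $(-1,1),\ (-1,2),\ (-1,3),\ (-4,2)$ \\
(5) & Kulikov & 6 & $6(-1,1)$ \\
(6) & Burniat & 6 & $6(-1,1)$ \\
 & & 5 & $9(-1,1),\ (-4,0)$ \\
 & \quad non-nodal & 4 & $12(-1,1),\ 4(-4,0)$ \\
 & \quad nodal & 4 & $10(-1,1),\ (-2,0),\ 2(-4,0)$ \\
 & & 3 & $9(-1,1),\ 3(-2,0),\ 3(-4,0)$ \\
 & & 2 & $6(-1,1),\ 6(-2,0),\ 4(-4,0)$ \\
(7) & product-quotient, $G=D_4\times\ZZ/2$ & 6 & $2(-2,0),\ (-1,1),\ (-1,2)$ \\
(8) & product-quotient, $G=\ZZ/4\times\ZZ/2$ & 4 & $4(-2,0),\ 4(-1,1)$ \\
 & \quad (Keum--Naie) & & \\ \hline
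\end{tabular}
\end{center}

\medskip

The hardest cases in \cite{KL} are (7) and (8). For both, intersection matrices are obtained from theorems of Serrano and Polizzi on isotrivial fibrations, and the cones are computed from these matrices. Semiampleness then needs two different arguments. In (7) one determines the ramification of an auxiliary group action, in order to show that the quotient has nef and big anticanonical class. In (8) one examines $56$ sets of five curves, reduced by symmetry to ten cases, to find and test the extremal nef classes. The later papers \cite{FL,KL2,CCCK,FPP} treat further surfaces and questions, and I know of no other proof of the two theorems.

We replace these steps by one construction. In both cases the two curves being multiplied are $(\ZZ/4\times\ZZ/2)$-covers of $\PP^1$. The product of these covers induces a finite map from $X$ to the blow-up of $\PP^1\times\PP^1$ at its four torus-fixed points, or to the quotient of this blow-up by inversion. The target has the same Picard number as $X$, so the cone and semiampleness both come from a toric surface.

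The rest of the proof also becomes shorter. One inequality replaces the family-by-family study of Burniat surfaces, and a remark on polygons replaces the dual cone computations in (3) and (4). We do not need the finite generation theorem for log Fano varieties or the general results on Cox rings used in \cite{KL}. Apart from standard surface theory and the constructions of the surfaces, the only result we quote is the classical semiampleness of $-K$ on a weak del Pezzo surface.

Two ingredients are borrowed, and both are proved in full below. The transfer of cones along a finite map preserving the Picard number is the method of \cite[\S2.3]{KL}; it has roots in \cite{AO,Coughlan}, and see also \cite{Okawa}. Lemma \ref{wdP} is well known (cf.\ \cite[Theorem 3.10]{DJT}), and the induction we use for it appears for del Pezzo surfaces in \cite[Corollary 3.3]{TVV}. The closest precedent I know for the toric construction is the theorem of Bauer and Catanese \cite[Theorem 4.1]{BC2} that the bicanonical image of a Keum--Naie surface is a four-nodal quartic del Pezzo surface. That image has Picard number $2$, whereas we need a target of Picard number $6$.

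\medskip

{\bf Notations.} Surfaces are normal and projective over $\mathbb C$, and curves are reduced and irreducible. A curve $\Gamma$ is \emph{negative} if $\Gamma^2<0$. For a $\QQ$-factorial surface $S$, we write $N^1(S)$ for the space of real divisors modulo numerical equivalence $\equiv$, and $\rho(S)$ for its dimension. The cone generated by curves is $\Eff(S)$, and its dual is $\Nef(S)$.

\section{Preliminaries}

\subsection{Cones and Mori dream surfaces}

A movable divisor on a smooth surface is nef. Hence the definition of Hu and Keel \cite[Definition 1.10]{HK} reads as follows: a smooth surface $X$ is a Mori dream space if $q(X)=0$ and $\Nef(X)$ is generated by finitely many semiample classes. A minimal surface of general type with $p_g=0$ has $q=0$ and, by Noether's formula,
\[
\rho(X)=10-K_X^2 .
\]

A negative curve spans an extremal ray of the effective cone, and no other curve lies on that ray. In particular it belongs to every set of curves generating the cone.

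If $f$ is a finite or birational morphism of surfaces, then a Cartier divisor $D$ is nef (resp.\ semiample) if and only if $f^*D$ is. To descend semiampleness, use $f_*\mathcal O=\mathcal O$ in the birational case. In the finite case, take the norm of a section that vanishes nowhere on a given fiber.

\subsection{Weak del Pezzo surfaces}

A \emph{weak del Pezzo surface} is a smooth rational surface $W$ with $-K_W$ nef and $K_W^2>0$. On such a surface $-K_W$ is semiample \cite[Theorem 8.3.2]{Dolgachev}. By adjunction, a negative curve $\Gamma\subset W$ is either a $(-1)$-curve, with $-K_W\cdot\Gamma=1$, or a $(-2)$-curve, with $-K_W\cdot\Gamma=0$. There are finitely many of them, because $K_W^\perp$ is negative definite.

\begin{lemma}\label{wdP}
Let $W$ be a weak del Pezzo surface with $\rho(W)\ge3$. Every divisor $D$ that is nonnegative on all negative curves is semiample. Consequently the negative curves generate $\Eff(W)$.
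\end{lemma}

\begin{proof}
We use induction on $\rho(W)$. Choose a $(-1)$-curve $E$ for which $a=D\cdot E\geq 0$ is smallest, and let $\phi:W\to W'$ contract it. Then $W'$ is a weak del Pezzo surface, since $\phi^*(-K_{W'})=-K_W+E$ is nef and big. The divisor $D+aK_W$ is nonnegative on all negative curves and zero on $E$. So
\[
D\sim\phi^*D'+a(-K_W),
\]
where $D'$ is nonnegative on every curve whose strict transform is negative. It suffices to show that $D'$ is semiample.

If $\rho(W')\ge3$, this holds by induction. Otherwise $W'$ is a Hirzebruch surface. Its effective cone is generated by two curves, each of which is either negative or a fiber of a ruling. Taking the fibers through $\phi(E)$, we see that $D'$ is nef, hence base point free.

Thus the rational polyhedral cone generated by the negative curves has dual $\Nef(W)$, which gives the last assertion.
\end{proof}

\subsection{Finite covers}

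\begin{proposition}\label{criterion}
Consider morphisms of surfaces
\[
X\xrightarrow{\ \pi\ }Y\xleftarrow{\ \psi\ }W,
\]
where $X$ is smooth with $q(X)=0$, $Y$ is $\QQ$-factorial, and $W$ is weak del Pezzo. Assume that $\pi$ is finite, that $\psi$ is finite or birational, and that $\rho(X)=\rho(Y)\ge3$. Then:
\begin{enumerate}
\item $X$ is a Mori dream surface;
\item $\Eff(Y)=\psi_*\Eff(W)$ is polyhedral, and $\Eff(X)=\pi^*\Eff(Y)$;
\item $\Gamma\mapsto\widetilde\Gamma:=\pi^{-1}(\Gamma)_{\mathrm{red}}$ is a bijection from the negative curves of $Y$ to those of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\pi_*\pi^*=\deg\pi$ and the Picard numbers agree, $\pi^*$ and $\pi_*$ are isomorphisms between $N^1(Y)$ and $N^1(X)$.

(1) By Lemma \ref{wdP}, the cone $\Nef(Y)=(\psi^*)^{-1}\Nef(W)$ is generated by finitely many Cartier divisors, and these become semiample on $W$. So they are semiample, and their pull-backs generate $\Nef(X)=\pi^*\Nef(Y)$.

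(2) Pull-back and push-forward preserve effectivity, and every curve of $Y$ is the image of a curve of $W$.

(3) A curve of $X$ lying over a curve $\Gamma$ is numerically a positive multiple of $\pi^*\Gamma$, because $\pi_*$ is injective. So it is negative exactly when $\Gamma$ is. In that case any two curves over $\Gamma$ intersect negatively, and therefore coincide.
\end{proof}

In cases (3)--(6) the map $\pi$ will be a $(\ZZ/n)^2$-cover, where $n=2$ or $3$, with $nK_X\equiv\pi^*M$ for a known divisor $M$. For a negative curve $\Gamma$, the pull-back $\pi^*\Gamma$ is $n\widetilde\Gamma$ if $\Gamma$ is a branch curve and $\widetilde\Gamma$ otherwise. Hence
\begin{equation}\label{type}
(\widetilde\Gamma^2,\ K_X\cdot\widetilde\Gamma)=
\begin{cases}
(\Gamma^2,\ M\cdot\Gamma)&\text{if $\Gamma$ is a branch curve},\\
(n^2\,\Gamma^2,\ n\,M\cdot\Gamma)&\text{otherwise},
\end{cases}
\end{equation}
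and adjunction gives the type of $\widetilde\Gamma$.

\section{Surfaces with $7\le K^2\le 9$}\label{large}

\subsection{Fake projective planes}

Here $\rho(X)=1$. An ample class generates both $\Eff(X)$ and $\Nef(X)$, so $X$ is a Mori dream surface without negative curves.

\subsection{Surfaces isogenous to a higher product}

Here $X=(C\times D)/G$ for a free diagonal action, and $\rho(X)=2$. The fibers $F_1,F_2$ of the maps to $C/G$ and $D/G$ are semiample, with $F_i^2=0$ and $F_1\cdot F_2>0$. A nef or effective class $a_1F_1+a_2F_2$ meets both fibers nonnegatively, so $a_1,a_2\ge0$. Thus $F_1,F_2$ generate $\Eff(X)=\Nef(X)$, and again $X$ is a Mori dream surface without negative curves.

\subsection{The surfaces of Inoue and Chen}

\begin{lemma}\label{polygon}
In Proposition \ref{criterion}, assume that $\rho(Y)=3$. Let $\Gamma_i$, $i\in\ZZ/k$, be $k\ge3$ distinct curves on $Y$ with $\Gamma_i^2=-1$ and $\Gamma_i\cdot\Gamma_{i+1}=1$. Then the $\Gamma_i$ generate $\Eff(Y)$.
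\end{lemma}

\begin{proof}
The cone $\Eff(Y)$ is the cone over a convex polygon, and the $\Gamma_i$ give distinct vertices. The nonzero class $\Gamma_i+\Gamma_{i+1}$ is zero on both of its components, hence nef. So it cuts out an edge joining $\Gamma_i$ to $\Gamma_{i+1}$. These edges form a cycle, which must be the whole boundary.
\end{proof}

The surfaces of Inoue and of Chen are $(\ZZ/2)^2$-covers $\pi:X\to Y$, where $Y$ is obtained from a weak del Pezzo surface $W$ by contracting disjoint $(-2)$-curves. The constructions supply the following data, with $2K_X\equiv\pi^*M$.

\smallskip

\emph{Inoue surfaces} \cite[Example 4.1]{MLP}. Here $K_W^2=3$ and four curves are contracted. The branch locus contains three $(-1)$-curves $\Delta_1,\Delta_2,\Delta_3$ with $\Delta_i\cdot\Delta_j=1$ for $i\neq j$. The divisor $M=-K_Y+\Delta_2+\Delta_3$ has degrees $3,1,1$ on them.

\smallskip

\emph{Chen's surfaces} \cite[\S\S2--3]{Chen}. Here $K_W^2=1$ and six curves are contracted. There are $(-1)$-curves $E,B_1,B_3,B_2$ (Chen writes $\Gamma$ for $B_1$) with
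\[
E\cdot B_1=B_1\cdot B_3=B_3\cdot B_2=B_2\cdot E=1,\qquad B_1\cdot B_2=3 .
\]
The $B_i$ are branch curves and $E$ is not. The divisor $M=-2K_Y+B_1$ has degrees $3,1,3,5$ on $E,B_1,B_3,B_2$.

\smallskip

In both cases $\rho(Y)=3=\rho(X)$. By Proposition \ref{criterion} and Lemma \ref{polygon}, $X$ is a Mori dream surface, and the preimages of the listed curves are its negative curves and generate $\Eff(X)$. By \eqref{type} their types are $(-1,2)$, $(-1,1)$, $(-1,1)$ in the first case, and $(-4,2)$, $(-1,1)$, $(-1,2)$, $(-1,3)$ in the second.

\section{Surfaces with $2\le K^2\le 6$}\label{small}

\subsection{Burniat surfaces}

We recall the construction from \cite{BC1}. Take a triangle in $\PP^2$ with vertices $p_1,p_2,p_3$, and two further lines $\ell_i,\ell_i'$ through each $p_i$. Let $q_1,\dots,q_m$ be the points that lie on three of these six lines. Each $\ell_i\cup\ell_i'$ contains all the $q_a$. So no $q_a$ is on a side of the triangle, and no three $q_a$ are collinear. Call a pair $\{q_a,q_b\}$ \emph{special} if it is collinear with some $p_i$, and let $t$ be the number of special pairs. The six Burniat families, in the order of the table, have
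\begin{equation}\label{mt}
(m,t)=(0,0),\ (1,0),\ (2,0),\ (2,1),\ (3,3),\ (4,6).
\end{equation}

Let $Y$ be the blow-up of $\PP^2$ at all the $p_i$ and $q_a$. Let $D_i$ be the sum of the exceptional curve $E_i$ over $p_i$ and the strict transforms of $\ell_i$, $\ell_i'$ and the side opposite to $p_i$. Then $D_i\in|-K_Y|$. The Burniat surface is a $(\ZZ/2)^2$-cover $\pi:X\to Y$ with total branch divisor $D_1+D_2+D_3$. Thus $2K_X\equiv\pi^*(-K_Y)$ and $K_X^2=K_Y^2=6-m$.

\begin{proposition}\label{Burniat}
A Burniat surface is a Mori dream surface, and its effective cone is generated by its negative curves. Their numbers and types are
\[
(6+3m-2t)\times(-1,1),\qquad t\times(-2,0),\qquad (m^2-2t)\times(-4,0).
\]
\end{proposition}

\begin{proof}
The divisors $D_1$ and $D_2$ have no common component, so $-K_Y$ is nef and $Y$ is weak del Pezzo. Also $\rho(Y)=4+m=\rho(X)$. By Lemma \ref{wdP} and Proposition \ref{criterion} with $W=Y$, it remains to list the negative curves of $Y$.

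Suppose that one of them comes from a plane curve of degree $d\ge2$. Let $P$ and $Q$ be the sums of its multiplicities at the $p_i$ and at the $q_a$. Its anticanonical degree $3d-P-Q$ is at most $1$. B\'ezout's theorem, applied to the triangle and to the six lines, gives $2P\le3d$ and $2P+3Q\le6d$. Therefore
\[
9d-3\ \le\ 3(P+Q)\ =\ P+(2P+3Q)\ \le\ \tfrac{15}{2}\,d .
\]
This forces $d=2$, $P=3$ and $Q=2$. So the curve is a smooth conic through $p_1,p_2,p_3$ and a pair $\{q_a,q_b\}$. Such a conic exists exactly when the pair is not special, and it is then unique.

A line gives a negative curve exactly when it contains at least two of the points blown up. Hence the negative curves of $Y$ are the following.
\begin{itemize}
\item Branch $(-1)$-curves: the three $E_i$, the three sides, and the $3m-2t$ lines that contain one $p_i$ and exactly one $q_a$.
\item Branch $(-2)$-curves: the $t$ lines through special pairs.
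\item Other $(-1)$-curves: the $m$ exceptional curves over the $q_a$, and one line and one conic for each of the $\binom m2-t$ non-special pairs.
\end{itemize}
By \eqref{type} their preimages have types $(-1,1)$, $(-2,0)$ and $(-4,0)$ respectively.
\end{proof}

Substituting \eqref{mt} gives the six rows of the table.

\subsection{Kulikov surfaces}

Let $Y$ be the surface above with $m=0$, that is, the del Pezzo surface of degree $6$. A Kulikov surface is a $(\ZZ/3)^2$-cover $\pi:X\to Y$ whose branch locus contains all six negative curves, and $3K_X\equiv\pi^*(-K_Y)$ (see \cite[\S3.2]{Coughlan}). Since $\rho(X)=4=\rho(Y)$, Proposition \ref{criterion} shows that $X$ is a Mori dream surface with six negative curves, which generate $\Eff(X)$. By \eqref{type} they have type $(-1,1)$.

\section{Product-quotient surfaces}\label{PQ}

\subsection{The two families}

In cases (7) and (8), $X$ is the minimal resolution of $(C\times D)/G$, where $G$ acts faithfully on the smooth curves $C$ and $D$ with $C/G\cong D/G\cong\PP^1$. Write
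\[
D_4\times\ZZ/2=\langle r,s\mid r^4=s^2=(rs)^2=1\rangle\times\langle z\rangle,
\qquad N=\langle r,z\rangle\cong\ZZ/4\times\ZZ/2 .
\]
The families are defined by the following data from \cite{BCGP}. For each branch point we list a generator of a stabilizer over it, up to conjugacy.

\begin{center}
\begin{tabular}{|c|c|l|l|c|c|}\hline
 & $G$ & $C\to C/G$ & $D\to D/G$ & $g(C)$ & $g(D)$\\ \hline
(7) & $D_4\times\ZZ/2$ & $z,\ z,\ sz,\ rsz,\ r$ & $r^2z,\ s,\ rs,\ rz$ & 7 & 3\\
(8) & $N$ & $z,\ z,\ r,\ r$ & $r^2z,\ r^2z,\ rz,\ rz$ & 3 & 3\\ \hline
\end{tabular}
\end{center}

\smallskip

\noindent To compare with the generating vectors reproduced in \cite[\S5]{KL}, put $r=(1432)$, $s=(13)$, $z=(56)$ in case (7), and $r=(1,0)$, $z=(0,1)$ in case (8).

Every conjugate of an element $g$ is $g$ or $gr^2$. So the table shows that $r^2$ is the only nontrivial element with fixed points on both curves. Its fixed sets $A\subset C$ and $B\subset D$ consist of the points with stabilizers $\langle r\rangle$ and $\langle rz\rangle$ respectively, and $|A|=|B|=4$.

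Thus $G$ acts freely outside $A\times B$. Each of these sixteen points has stabilizer $\langle r^2\rangle$, acting locally by $(x,y)\mapsto(-x,-y)$. It follows that
\[
X=Z/G,\qquad\text{where $Z$ is the blow-up of $C\times D$ at $A\times B$.}
\]

\subsection{A toric model}

Let $T$ be the blow-up of $\PP^1\times\PP^1$, with coordinates $(u,v)$, at the four points of $\{0,\infty\}^2$. The involution $\iota(u,v)=(1/u,1/v)$ lifts to $T$. The toric boundary $\partial T\in|-K_T|$ is a cycle of eight smooth rational curves, with self-intersections alternately $-1$ and $-2$. It is nonnegative on its own components and $K_T^2=4$, so $T$ is weak del Pezzo. A curve outside $\partial T$ is moved by the torus, and hence is not negative. By Lemma \ref{wdP}, the components of $\partial T$ generate $\Eff(T)$.

\begin{lemma}\label{toric}
There is a finite morphism $f:Z\to T$ that induces a finite morphism $\pi:X\to Y$, where $Y=T/\iota$ in case \textup{(7)} and $Y=T$ in case \textup{(8)}. In both cases $\rho(X)=\rho(Y)$.
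\end{lemma}

\begin{proof}
The curves $C/N$ and $D/N$ are rational. This is clear in case (8). In case (7) exactly two entries of each list lie outside $N$, so each is a double cover of $\PP^1$ with two branch points.

The sets $A$ and $B$ each consist of two $N$-orbits. We may therefore write the quotient maps by $N$ as
\[
u:C\to\PP^1,\quad v:D\to\PP^1,\qquad\text{with}\quad A=u^{-1}\{0,\infty\},\quad B=v^{-1}\{0,\infty\}.
\]
In case (7), $A$ and $B$ are single $G$-orbits. So the involution in $G/N$ exchanges $0$ and $\infty$ on both lines, and after rescaling $u$ and $v$ it acts as $\iota$.

The finite map $u\times v$ pulls $\{0,\infty\}^2$ back to the set $A\times B$. At each point of this set it is given in local coordinates by $(x,y)\mapsto(x^4,y^4)$. On the blow-ups this becomes
\[
(x,\ y/x)\longmapsto\bigl(x^4,\ (y/x)^4\bigr),
\]
and symmetrically in the other chart. Hence $u\times v$ lifts to a finite morphism $f:Z\to T$. It is $G$-equivariant, with $G$ acting on $T$ through $G/N$, and taking quotients gives $\pi$.

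Finally, $N^1(T)$ has a basis consisting of the two rulings and the four exceptional curves. The involution $\iota$ fixes the first two classes and exchanges the others in pairs. So $\rho(T)=6$ and $\rho(T/\iota)=4$, which equals $10-K_X^2$ in each case.
\end{proof}

\begin{theorem}
In cases \textup{(7)} and \textup{(8)}, $X$ is a Mori dream surface. Its negative curves are the exceptional curves of the resolution and the strict transforms of the images of $\{a\}\times D$ and $C\times\{b\}$, for $a\in A$ and $b\in B$. They generate $\Eff(X)$, and their types are as in Theorem \ref{Negative}.
\end{theorem}

\begin{proof}
The surface $Y$ is $\QQ$-factorial, being a finite quotient of $T$. Proposition \ref{criterion} with $W=T$ shows that $X$ is a Mori dream surface, and that $\Eff(X)$ is generated by the images in $X$ of the components of $f^{-1}(\partial T)$. These are the curves in the statement. It remains to compute their types.

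The sixteen exceptional curves of $Z$ form $32/|G|$ orbits, and each orbit gives one curve of type $(-2,0)$.

The set $A$ consists of $16/|G|$ orbits, and each gives one curve $F\cong D/\langle r\rangle$ on $X$. The pull-back of $F$ to $Z$ is the sum of $|G|/4$ disjoint curves. Each of them is a fiber blown up at four points, and so has self-intersection $-4$. Hence $|G|\,F^2=-|G|$, that is, $F^2=-1$. The map $D\to F$ has degree $4$ and ramifies exactly at the four points of $B$, with index $2$. By the Riemann--Hurwitz formula, $g(F)=(g(D)+1)/4=1$.

In the same way $B$ gives $16/|G|$ smooth curves of self-intersection $-1$ and genus $(g(C)+1)/4$. This genus is $2$ in case (7) and $1$ in case (8).
\end{proof}

Together with Sections \ref{large} and \ref{small}, this proves Theorems \ref{Main} and \ref{Negative}.

\section{Discussion}

The proof of Lemma \ref{toric} uses a special feature of the two families: \emph{every} point of $C\times D$ over the four torus-fixed points has a nontrivial stabilizer. Resolving the nodes therefore removes all the indeterminacy of the map to $T$. This feature is not shared by all product-quotient surfaces, and the argument does not settle the problem, stated in \cite[Remark 7.15]{FPP}, of deciding which minimal ones with $p_g=0$ are Mori dream spaces.

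\begin{thebibliography}{99}

\bibitem{AO} V. Alexeev and D. Orlov, \emph{Derived categories of Burniat surfaces and exceptional collections}, Math. Ann. 357 (2013).

\bibitem{BC1} I. Bauer and F. Catanese, \emph{Burniat surfaces I: fundamental groups and moduli of primary Burniat surfaces}, in: Classification of Algebraic Varieties, Eur. Math. Soc., 2011; arXiv:0909.3699.

\bibitem{BC2} I. Bauer and F. Catanese, \emph{The moduli space of Keum--Naie surfaces}, Groups Geom. Dyn. 5 (2011); arXiv:0909.1733.

\bibitem{BCGP} I. Bauer, F. Catanese, F. Grunewald and R. Pignatelli, \emph{Quotients of products of curves, new surfaces with $p_g=0$ and their fundamental groups}, Amer. J. Math. 134 (2012); arXiv:0809.3420.

\bibitem{CCCK} P. Cascini, F. Catanese, Y. Chen and J. Keum, \emph{Mori dream spaces and $\QQ$-homology quadrics}, Pacific J. Math. 339 (2025), 223--242.

\bibitem{Chen} Y. Chen, \emph{A new family of surfaces of general type with $K^2=7$ and $p_g=0$}, Math. Z. 275 (2013); arXiv:1210.4633.

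\bibitem{Coughlan} S. Coughlan, \emph{Enumerating exceptional collections of line bundles on some surfaces of general type}, Doc. Math. 20 (2015); arXiv:1402.1540.

\bibitem{DJT} U. Derenthal, M. Joyce and Z. Teitler, \emph{The nef cone volume of generalized del Pezzo surfaces}, Algebra Number Theory 2 (2008); arXiv:math/0703202.

\bibitem{Dolgachev} I. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem{FPP} F. Fallucca, R. Pignatelli and F. Polizzi, \emph{The Picard number of fibred Mori dream surfaces}, arXiv:2608.29485.

\bibitem{FL} D. Frapporti and K.-S. Lee, \emph{Divisors on surfaces isogenous to a product of mixed type with $p_g=0$}, Pacific J. Math. 318 (2022), 233--247.

\bibitem{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

\bibitem{KL} J. Keum and K.-S. Lee, \emph{Examples of Mori dream surfaces of general type with $p_g=0$}, Adv. Math. 347 (2019); arXiv:1804.08382. References here are to the arXiv text dated May 5, 2018.

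\bibitem{KL2} J. Keum and K.-S. Lee, \emph{Combinatorially minimal Mori dream surfaces of general type}, arXiv:2206.02913.

\bibitem{MLP} M. Mendes Lopes and R. Pardini, \emph{The bicanonical map of surfaces with $p_g=0$ and $K^2\ge7$}, Bull. London Math. Soc. 33 (2001); arXiv:math/9910074.

\bibitem{Okawa} S. Okawa, \emph{On images of Mori dream spaces}, Math. Ann. 364 (2016).

\bibitem{TVV} D. Testa, A. V\'arilly-Alvarado and M. Velasco, \emph{Cox rings of degree one del Pezzo surfaces}, Algebra Number Theory 3 (2009); arXiv:0803.0353.

\end{thebibliography}

\end{document}
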